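\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Gr}{\mathrm{Gr}}
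\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Affine Grassmannian slices without symplectic duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a conical symplectic resolution with finitely many torus fixed points need not have a symplectic dual. A six-dimensional slice in the affine Grassmannian of $\SO(5)$ has no dual in the sense of Braden, Licata, Proudfoot and Webster. We also treat all slices of types $B$ and $C$ with at least three minuscule factors and non-simply-laced support. None of them has a dual, resolvable or not, satisfying the equivariant Hikita isomorphism and the matching of walls.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\to\bar X$ be a conical symplectic resolution whose cone point is a symplectic leaf. Let $T$ be a maximal torus of Hamiltonian automorphisms commuting with the conical action, and assume that $X^T$ is finite. Recall that $X$ carries two hyperplane arrangements:
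\begin{itemize}
\item the \emph{equivariant walls} in $\ft$, which are the kernels of the tangent weights at the fixed points,
\item the \emph{K\"ahler walls} in $H^2(X)$, over which the universal Poisson deformation of $X$ fails to be affine.
\end{itemize}
Symplectic duality, introduced by Braden, Licata, Proudfoot and Webster \cite{BLPW}, asks for a second resolution $Y$ with the same set of fixed points, such that the two arrangements are exchanged and the categories $\cO$ are Koszul dual. Many such pairs are known, and Coulomb branches supply candidates for many more; see the survey \cite{Kam}. No construction of $Y$ is known in general. In this paper we prove that $Y$ does not always exist.

Our examples are the resolved slices in affine Grassmannians of \cite{KWWY}. For a simply-laced group, the expected dual of a slice is a quiver variety \cite{BLPW,BFN}. The other types have been a gap in this picture. Nakajima and Weekes \cite{NW} realized their slices as Coulomb branches of quivers with symmetrizers, but that construction does not produce a Higgs branch. Hanany and Liu \cite{HL} describe the construction of Higgs branches for non-simply-laced quivers as an open problem. Varagnolo and Vasserot \cite{VV} work with substitutes, such as Lagrangian subvarieties in quiver varieties of the unfolded type. These works leave open whether a dual could be obtained by some other method.

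We give two negative answers. Let $G$ be adjoint of type $B_n$ or $C_n$ with $n\ge2$, let $\varpi$ be its minuscule coweight, and let $X$ be the resolved slice attached to $N\varpi$ and a dominant coweight $\mu\le N\varpi$. First, for $G=\SO(5)$, $N=3$ and $\mu=\varpi$, the six-dimensional variety $X$ has no dual in the sense of \cite[Definition~10.1]{BLPW} (Theorem~\ref{thm:example}). The proof uses only the number of fixed points, the two arrangements and one Weyl group.

Second, suppose that $N\ge3$ and that the support of $N\varpi-\mu$ contains the double edge of the Dynkin diagram. We show that no conical symplectic singularity is related to $X$ by Nakajima's equivariant form of the Hikita isomorphism \cite{Hi,KTWWY} together with the matching of walls (Theorem~\ref{thm:general}). We do not assume that the dual has a symplectic resolution. For $N=3$ the Hikita isomorphism alone is impossible. The remaining values of $N$ and $\mu$ give cotangent bundles of flag varieties and slices of type $A$, whose duals are familiar.

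Hoang, Krylov and Matvieievskyi \cite{HKM} found that the Hikita isomorphism can fail for a given pair which is expected to be dual. Our results are of a different kind, as they exclude every candidate. We say nothing about slices without a resolution, or about duals which are stacks.

Both theorems come from one local statement. Suppose that a fiber of a symplectic resolution has exactly three torus fixed points, forming a nondegenerate triangle. Count the tangent weights parallel to one side. We prove that the count at the opposite vertex is smaller by exactly two than at the other vertices, as it is for $T^*\PP^2$ (Proposition~\ref{prop:triangle}). A dual of $X$ would contain such a triangle for each of three coroots $\beta_1$, $\beta_2$, $\beta_1+\beta_2$ with $\beta_1\perp\beta_2$. The drop for $\beta_1+\beta_2$ would be the sum of the other two drops, which is absurd.

In \S\ref{sec:def} we fix notation and recall the two notions of duality. In \S\ref{sec:fibers} we study fibers with few fixed points. The six-dimensional example is in \S\ref{sec:example}, and general slices are in \S\ref{sec:slices}. One intersection number needed in \S\ref{sec:fibers} is computed in Appendix~\ref{sec:cube}.

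\section{Definitions}\label{sec:def}

We work over $\CC$, and cohomology has complex coefficients.

\subsection{Deformations}\label{subsec:def}

A \emph{conical symplectic singularity} is an affine variety $\bar Y$ with symplectic singularities and a contracting $\CC^\times$-action which scales the symplectic form with positive weight. Let a torus $A$ act on $\bar Y$, preserving the form and commuting with $\CC^\times$. Choose a $\mathbb Q$-factorial terminalization $Y\to\bar Y$ and put $\fh=H^2(Y^{\mathrm{reg}})$. We use the following results of Namikawa \cite{Na08,Na10,Na11,Na15}. See also \cite[\S2]{BPW}, \cite{Lo} and \cite{KMP}.

There is a $\CC^\times$-equivariant universal Poisson deformation $\cY\to\fh$. It is flat, and at each point of $Y$ it is formally a product of $Y$ and $\fh$. The map $\cY\to\bar\cY=\Spec\CC[\cY]$ is projective. Over each $\lambda\in\fh$ it gives a crepant birational map $Y_\lambda\to\bar Y_\lambda$ of normal varieties. The torus $A$ acts fiberwise, with a moment map $\Phi\colon\bar\cY\to\fa^*$.

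If $Y$ is smooth, the family is topologically trivial, and the symplectic form on $Y_\lambda$ has class $\lambda$. In particular $\lambda\cdot C=0$ for every complete curve $C\subset Y_\lambda$. The $\lambda$ for which $Y_\lambda$ is not affine form finitely many hyperplanes, the K\"ahler walls. Their real chambers are the translates, under the Namikawa Weyl group, of the ample cones of the symplectic resolutions of $\bar Y$.

Suppose that $Y$ is smooth and $Y^A$ is finite. A generic cocharacter of $A\times\CC^\times$ close to the conical one paves $Y$ by affine spaces. Hence $H^*(Y)$ is spanned by algebraic cycles, and $u\in H_A^*(Y)$ is determined by its restrictions $u_p\in\CC[\fa]$ to the fixed points $p$. The map $\cY^A\to\fh$ is smooth, and $\CC^\times$ contracts $\cY^A$ to $Y^A$. So $\cY^A$ is a disjoint union of sections $\lambda\mapsto p_\lambda$, indexed by $p\in Y^A$. We use them to identify $Y_\lambda^A$ with $Y^A$. This is compatible with tangent weights and with the isomorphisms $H^*_A(Y_\lambda)\cong H^*_A(\cY)\cong H^*_A(Y)$. The equivariant de Rham class of the symplectic form of $Y_\lambda$ gives a class
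\begin{equation}\label{eq:moment}
c\in H^2_A(Y)\quad\text{with}\quad c_p=\Phi(p_\lambda)\ \text{ for all }p\in Y^A.
\end{equation}

The tangent weights at $p$ come in opposite pairs. For $0\ne\chi\in\fa^*$, we write $r_\chi(p)$ for the number of pairs proportional to $\chi$.

\subsection{Resolved slices}\label{subsec:slices}

Let $G$ and $\varpi$ be as in the introduction. From now on $T$ is a maximal torus of $G$, and $\Omega$ is the Weyl orbit of $\varpi$. For a coroot $\beta$ we denote the corresponding root by $\beta^*$. We write $N\varpi-\mu=\sum v_i\alpha_i$ in terms of the simple coroots. The double edge joins the vertices $n-1$ and $n$.

Let $\widetilde{\Gr}$ be the variety of chains $(L_0,\dots,L_N)$ in $G((z))/G[[z]]$ such that $L_0=z^0$ and consecutive terms are in relative position $\varpi$. Let $G_1[z^{-1}]\subset G[z^{-1}]$ be the kernel of evaluation at $z=\infty$. Put
\[
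\cW_\mu=G_1[z^{-1}]\,z^\mu,\qquad X=\{L_\bullet\in\widetilde{\Gr}\mid L_N\in\cW_\mu\}.
\]
By \cite[\S2]{KWWY}, the map $L_\bullet\mapsto L_N$ is a symplectic resolution of $\bar X=\overline{\Gr}{}^{N\varpi}\cap\cW_\mu$, conical for loop rotation. The symplectic leaves of $\bar X$ are its intersections with the orbits $\Gr^\nu$. The fixed points of $T$ are
\[
X^T=\{(\nu_1,\dots,\nu_N)\in\Omega^N\mid \nu_1+\dots+\nu_N=\mu\},\qquad L_i=z^{\nu_1+\dots+\nu_i}.
\]
Let $\cL_i$ be the pullback of an ample line bundle on the affine Grassmannian by $L_\bullet\mapsto L_i$. The class $E_i=c_1(\cL_i)-c_1(\cL_{i-1})\in H^2_T(X)$ restricts at a fixed point to $(\nu_i,\cdot)$, where $(\ ,\ )$ is an invariant form on $\ft$.

Call two fixed points \emph{$\beta$-equivalent} if $\nu_i-\nu_i'\in\ZZ\beta$ for all $i$. The next lemma is standard; compare \cite{KWWY,Da}. We include the proof.

\begin{Lemma}\label{lem:slice}
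Assume $\mu\ne N\varpi$.
\begin{enumerate}
\item The map $a\mapsto\sum a_iE_i$ identifies $\CC^N/\CC(1,\dots,1)$ with $H^2(X)$.
\item The Namikawa Weyl group is $S_N$, and the K\"ahler walls are the hyperplanes $a_i=a_j$.
\item Let $\xi$ be general in $\ker\beta^*$. Two fixed points lie in the same connected component of $X^\xi$ if and only if they are $\beta$-equivalent.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $\cW_\mu$ is a transversal slice, the product of $X$ with an affine space is open in $\widetilde{\Gr}$. So $\operatorname{Pic}\widetilde{\Gr}\to\operatorname{Pic}X$ is onto. The variety $\widetilde{\Gr}$ is an iterated bundle of flag varieties of Picard number one, hence the $E_i$ span $H^2(X)$. The class $\sum a_iE_i$ vanishes in $H^2(X)$ exactly when its restrictions to all fixed points agree. Permuting the entries of a fixed point, we see that this means $a_1=\dots=a_N$.

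(2) There is one leaf of codimension two. It is given by $\nu=N\varpi-\alpha$, where $\alpha$ is the simple coroot with $\langle\alpha^*,\varpi\rangle=1$. The fiber over a point of it is a chain of projective lines $C_1,\dots,C_{N-1}$, and only $L_i$ moves along $C_i$. So there is no monodromy, and $(\sum a_jE_j)\cdot C_i=m(a_i-a_{i+1})$ for a constant $m>0$. By \cite{Na10}, the Namikawa Weyl group is $S_N$, acting by permutations. Its chamber $a_1\ge\dots\ge a_N$ is spanned by the nef classes $c_1(\cL_i)$, so there are no further walls.

(3) The chains fixed by $\xi$ lie in the affine Grassmannian of the Levi subgroup with roots $\pm\beta^*$. The connected component of this Grassmannian containing $L_i$ is locally constant on $X^\xi$, which gives one implication. Conversely, a $\beta$-equivalence class lies in one fiber of a convolution map for the Levi subgroup. This fiber is connected, as the map is proper and birational onto a normal variety.
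\end{proof}

\subsection{Duals}\label{subsec:duals}

Suppose that a conical symplectic resolution $Y$ is dual to $X$ in the sense of \cite[Definition~10.1]{BLPW}. Let $A$ be a maximal Hamiltonian torus for $Y$, and suppose that $T$ is one for $X$. We only need the following parts of that definition.
\begin{itemize}
\item[(a)] There is a bijection between $X^T$ and $Y^A$.
\item[(b)] There are linear isomorphisms $\ft\cong H^2(Y)$ and $\fa\cong H^2(X)$ which exchange the equivariant and the K\"ahler walls.
\item[(c)] The second isomorphism identifies the Weyl group of the group of Hamiltonian automorphisms of $Y$ with the Namikawa Weyl group of $X$.
\end{itemize}

The second notion allows singular duals. It is the specialization at $\hbar=0$ of Nakajima's equivariant version of the Hikita conjecture; see \cite{KTWWY,KMP,HKM}. We weaken it slightly by not requiring $\kappa$ to be an isomorphism.

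\begin{Definition}\label{def:hikita}
A pair $(\bar Y,A)$ as in \S\ref{subsec:def} is a \emph{Hikita dual} of $X$ if there are a linear map $\kappa\colon\ft\to\fh$ and an isomorphism of $\CC[\ft]$-algebras
\begin{equation}\label{eq:hikita}
\CC[(\bar\cY\times_\fh\ft)^A]\cong H_T^*(X)
\end{equation}
which sends the components of $\Phi$ into $H^2_T(X)$ and thereby induces an isomorphism $\fa\cong H^2(X)$. Here the fixed locus has its natural scheme structure. We say that the dual \emph{respects walls} if $\bar Y^a$ is a point for every $a\in\fa$ off the K\"ahler walls of $X$.
\end{Definition}

\section{Fibers}\label{sec:fibers}

Throughout this section $Y$ is a conical symplectic resolution with $Y^A$ finite. We fix $\lambda\in\fh$, a subtorus $A'\subset A$, and a connected component $Z$ of $Y_\lambda^{A'}$. It is a symplectic manifold, say of dimension $2d$ with form $\omega$. The case $Z=Y_\lambda$ is allowed.

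The form $\omega$ is generically pulled back from the image of $Z$ in $\bar Y_\lambda$ \cite[Lemma~2.9]{Kal}. Hence $Z\to\bar Y_\lambda$ is generically finite, and
\[
\pi\colon Z\to\bar Z=\Spec\CC[Z]
\]
is a projective symplectic resolution. Recall from \cite{Kal,Na01} that $\pi$ is semismall, that it is an isomorphism over the smooth locus, and that the components of the singular locus of $\bar Z$ have even codimension. Moreover there is a closed subset $\Sigma\subset\bar Z$ of codimension at least four, outside of which $\pi$ is locally the product of a smooth factor and the minimal resolution of a Du Val singularity.

If two exceptional curves $C\neq C'$ meet at a point $z\notin\pi^{-1}(\Sigma)$, then
\begin{equation}\label{eq:pairing}
\omega(T_zC,T_zC')\ne0.
\end{equation}
Indeed $T_zC$ is the $\omega$-orthogonal of the local divisor swept out by $C$, because $\PP^1$ has no holomorphic $1$-forms, and $C'$ is transversal to this divisor.

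We denote by $F$ the fiber of $\pi$ over a fixed point. Let $h\in H^2_A(Z)$ be the class of a relatively ample equivariant line bundle, and let $e_p$ be the product of the weights of $T_pZ$. Note that $(-1)^de_p$ is the square of a nonzero real polynomial.

\subsection{Invariant curves}

An \emph{invariant curve} is an irreducible complete $A$-stable curve $C$. It is the closure of a one-dimensional orbit, of some weight $\chi$, and it joins two fixed points $p\ne q$. The weight $\chi$ is proportional to a tangent weight at $p$. With a suitable sign of $\chi$ we have
\begin{equation}\label{eq:gkm}
u_p\equiv u_q \bmod\chi\quad(u\in H_A^*(Z)),\qquad c_p-c_q=(c\cdot C)\,\chi\quad(c\in H^2_A(Z)).
\end{equation}

Let $S\subset F$ be closed, connected and $A$-stable. Its \emph{graph} has vertex set $S^A$, and two vertices are joined if an invariant curve in $S$ joins them. The graph is connected. To see this, take a connected curve in $S$ through two given fixed points, and apply Borel's fixed point theorem to its orbit closure in the Chow variety.

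Recall also two facts about an irreducible $S$. It has at least $\dim S+1$ fixed points. The convex hull of the $h_p$ with $p\in S^A$ is the polytope of the closure of a general orbit, so its edges come from invariant curves.

The next two lemmas follow ideas of Ran \cite{Ran} and Wierzba \cite{Wi}.

\begin{Lemma}\label{lem:deform}
Every rational curve in $Z$ moves in a family of dimension at least $2d-2$.
\end{Lemma}

\begin{proof}
Let $\theta\in\fh$ be the class of a line bundle on $\cY$ which is ample over $\bar\cY$. Restrict $\cY$ to the line $\lambda+t\theta$, and let $\cZ$ be the component of the $A'$-fixed locus containing $Z$. It is smooth of dimension $2d+1$ with trivial canonical bundle. So a rational curve $C\subset Z$ moves in $\cZ$ in a family of dimension at least $(2d+1)-3$; see \cite[II.1]{Kol}. Each member lies over a single $t$, and $0=(\lambda+t\theta)\cdot C=t\,(\theta\cdot C)$. Hence $t=0$.
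\end{proof}

\begin{Lemma}\label{lem:curves}
If $\dim F=1$, the weights of all components of $F$ are proportional.
\end{Lemma}

\begin{proof}
The components are smooth rational curves, since $R^1\pi_*\cO_Z=0$. Suppose that two of them, $C$ and $C'$, meet at $p$. It is enough to show $\omega(T_pC,T_pC')\neq0$, for then their weights at $p$ are opposite.

Take irreducible families $M\ni C$ and $M'\ni C'$ of dimension at least $2d-2$. We shrink them so that all members are smooth curves in one-dimensional fibers of $\pi$. Consider
\[
P=\{(C_1,C_2,z)\mid C_1\in M,\ C_2\in M',\ C_1\ne C_2,\ z\in C_1\cap C_2\}.
\]
It is open in the fiber product over $Z$ of the two universal curves. So all its components have dimension at least $2(2d-1)-2d=2d-2$. The map $P\to\bar Z$ is quasi-finite. The pairing $\omega(T_zC_1,T_zC_2)$ is a section of a line bundle on $P$. If it has a zero, its zero locus has dimension at least $2d-3$, and cannot map into $\Sigma$. This contradicts \eqref{eq:pairing}.
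\end{proof}

\begin{Corollary}\label{cor:cycle}
Suppose that $|F^A|\ge3$, and that for some $c\in H^2_A(Z)$ no three of the values $c_p$, $p\in F^A$, are collinear. Then the graph of $F$ contains a cycle.
\end{Corollary}

\begin{proof}
By \eqref{eq:gkm} and Lemma~\ref{lem:curves}, $F$ has a component $S$ of dimension at least two. It has at least three fixed points. By \eqref{eq:gkm} again, two adjacent edges of its graph have non-proportional weights. So the convex hull of the $h_p$, $p\in S^A$, has dimension at least two, and its edges give a cycle.
\end{proof}

\subsection{Exceptional classes}

\begin{Lemma}\label{lem:class}
Let $B$ be an irreducible component of the singular locus of $\bar Z$, of codimension $2k$. Then $\pi^{-1}(B)$ has an irreducible component $D$ of codimension $k$ which dominates $B$. Its class $\gamma\in H_A^{2k}(Z)$ has the following properties.
\begin{enumerate}
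\item The image of $\gamma$ in $H^*(Z)$ is not zero.
\item If $\pi(F)\in B$, then $\dim F\ge k$ and $\gamma_p\neq0$ for some $p\in F^A$. If moreover $k=1$, then $\gamma_p$ is not constant on $F^A$.
\item $\sum_{p\in F^A}\gamma_ph_p^j/e_p=0$ for $0\le j<k$.
\item If $k=1$, then $\sum_{p\in F^A}\gamma_p^3/e_p=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $b\in B$ be general and put $m=\dim\pi^{-1}(b)$. We have $m\le k$ by semismallness. The opposite inequality is also well known, and is proved as follows. The fiber $\pi^{-1}(b)$ contains a rational curve \cite{Kaw}, and we choose one of minimal degree. Its small deformations are contracted to points of $B$. By Lemma~\ref{lem:deform}, those inside $\pi^{-1}(b)$ form a family of dimension at least $(2d-2)-\dim B=2k-2$. By minimality and bend-and-break \cite[II.5]{Kol}, only finitely many members pass through two given points. So $2k-2\le2m-2$. Hence $m=k$, and $D$ exists.

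In a transversal slice to $B$ at $b$, the $k$-dimensional components of $\pi^{-1}(b)$ have half the dimension. Their intersection form is nondegenerate. For a semismall map this is equivalent to the decomposition theorem, as shown by de Cataldo and Migliorini \cite[\S3]{dCM}. The intersection of $D$ with the slice is a nonzero sum of these components. So $\gamma$ has nonzero degree on one of them, which proves (1).

If $\pi(F)\in B$, this component specializes to an effective $k$-cycle in $F$. By Borel's theorem we may take the cycle to be $A$-stable. The localization formula expresses the degree of $\gamma$ on it as a linear combination of the $\gamma_p$ with $p\in F^A$. Together with \eqref{eq:gkm}, this gives (2).

We next use equivariant Chow groups with rational coefficients. The set $\bar Z^A=\pi(Z^A)$ is finite. By the localization theorem \cite{EG}, if $\pi_*(u\cap[Z])=0$ then $\sum_{p\in F^A}u_p/e_p=0$. For $j<k$, the class $\pi_*(h^j\cap[D])$ comes from the Chow group of $B$ in dimension $2d-k-j>\dim B$, which is zero. This proves (3). For (4) we need $\pi_*(\gamma^2\cap[D])=0$, which is Lemma~\ref{lem:cube}.
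\end{proof}

\begin{Corollary}\label{cor:wall}
If $\lambda$ lies on a K\"ahler wall, then $Y_\lambda$ contains an invariant curve.
\end{Corollary}

\begin{proof}
The variety $\bar Y_\lambda$ is singular, so we can apply Lemma~\ref{lem:class} to $Z=Y_\lambda$. As $\gamma\neq0$, some $\gamma_p$ is nonzero, and then $p\in D$. The fiber through $p$ has positive dimension, so its graph has an edge.
\end{proof}

\subsection{Triangles}

\begin{Proposition}\label{prop:triangle}
Suppose that $F^A=\{p_1,p_2,p_3\}$, and that some $c\in H^2_A(Z)$ takes non-collinear values $c_1,c_2,c_3$ at these points. Put $\chi=c_1-c_2$. Then
\[
r_\chi(p_1)=r_\chi(p_2)=r_\chi(p_3)+1.
\]
\end{Proposition}

\begin{proof}
We index restrictions by $1,2,3$ and put $h_{ij}=h_i-h_j$. By Corollary~\ref{cor:cycle}, any two of the three points are joined by an invariant curve. By \eqref{eq:gkm} its weight is proportional to $c_i-c_j$ and to $h_{ij}\neq0$. So $h_1,h_2,h_3$ are not collinear, and
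\begin{equation}\label{eq:cong}
u_i\equiv u_j\bmod h_{ij}\qquad\text{for all }u\in H^*_A(Z).
\end{equation}
Since $\pi(F)$ is a singular point, it lies on some $B$ as in Lemma~\ref{lem:class}. We have $k\le\dim F\le2$.

Let us first exclude $k=1$. In that case $\gamma_i-\gamma_j=t_{ij}h_{ij}$ for constants $t_{ij}$. The three differences add up to zero, so the $t_{ij}$ are all equal. They are nonzero by Lemma~\ref{lem:class}(2). Hence the real linear forms $\gamma_1,\gamma_2,\gamma_3$ are not collinear. By Lemma~\ref{lem:class}(3),(4) we have
\begin{equation}\label{eq:odd}
\sum_i P(\gamma_i)/e_i=0\qquad\text{for every }P(y)=ay+by^3 .
\end{equation}
The three $e_i$ have the same sign on a dense subset of $\fa_\RR$. Let $V\subset\RR^3$ be the image of $(\gamma_1,\gamma_2,\gamma_3)\colon\fa_\RR\to\RR^3$. It follows from \eqref{eq:odd} that no real $P$ is positive at all three coordinates of a point of $V$. In particular $V\ne\RR^3$. Non-collinearity means $V+\RR(1,1,1)=\RR^3$, so
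\[
V=\{b_1y_1+b_2y_2+b_3y_3=0\}\quad\text{with }b_1+b_2+b_3=1 .
\]
Thus $(b_3,b_3,b_3-1)\in V$. If $b_3\notin\{0,\frac12,1\}$, the numbers $b_3$ and $b_3-1$ are nonzero and have different absolute values, so some $P$ is positive at both. Hence $b_3$, and likewise $b_1$ and $b_2$, lies in $\{0,\frac12,1\}$. Up to order, two cases remain.
\begin{itemize}
\item If $b=(1,0,0)$, then $\gamma_1=0$ and $\gamma_2,\gamma_3$ are independent. At a general point where both are positive, \eqref{eq:odd} fails for $P(y)=y$.
\item If $b=(\frac12,\frac12,0)$, then $\gamma_2=-\gamma_1$, and \eqref{eq:odd} gives $\gamma_3(\gamma_3^2-\gamma_1^2)=0$. This contradicts non-collinearity.
\end{itemize}

Therefore $k=2$, and the $\gamma_i$ are quadratic forms. Solving the two equations of Lemma~\ref{lem:class}(3), we get
\begin{equation}\label{eq:R}
(\gamma_1/e_1,\ \gamma_2/e_2,\ \gamma_3/e_3)=R\cdot(h_{23},\ h_{31},\ h_{12})
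\end{equation}
for a real rational function $R$. It is nonzero by Lemma~\ref{lem:class}(2). Hence the polynomial
\[
\gamma_1\gamma_2h_{23}h_{31}=R^2h_{23}^2h_{31}^2\,e_1e_2
\]
is nonnegative on $\fa_\RR$. On the hyperplane $h_{12}=0$ it equals $-\gamma_1^2h_{23}^2$, by \eqref{eq:cong}. So $h_{12}$ divides $\gamma_1$ and $\gamma_2$. The same holds for the other pairs. Thus $\gamma_1,\gamma_2,\gamma_3$ are nonzero constant multiples of $h_{12}h_{13}$, $h_{12}h_{23}$, $h_{13}h_{23}$ respectively. Now \eqref{eq:R} shows that
\[
e_1h_{23}^2,\qquad e_2h_{31}^2,\qquad e_3h_{12}^2
\]
agree up to nonzero constants. Since $\chi$ vanishes on $\fa'$, all tangent weights of $Y_\lambda$ at $p_i$ which are proportional to $\chi$ occur in $T_{p_i}Z$. So $e_i$ vanishes to order $2r_\chi(p_i)$ along $h_{12}=0$, and we compare these orders.
\end{proof}

We also record what happens for two fixed points.

\begin{Lemma}\label{lem:pair}
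Suppose that $F^A=\{p,q\}$. Then there is $\gamma\in H_A^2(Z)$ such that $\gamma_p\ne\gamma_q$, the forms $\gamma_p$ and $\gamma_q$ are linearly dependent, and $\gamma$ vanishes at every fixed point which is the only fixed point of its fiber.
\end{Lemma}

\begin{proof}
We have $\dim F=1$, so Lemma~\ref{lem:class} applies with $k=1$. By part (3) we have $\gamma_p\gamma_q\le0$ on $\fa_\RR$, which forces linear dependence. A fiber with one fixed point is a single point, so it does not meet $D$.
\end{proof}

\section{An example}\label{sec:example}

\subsection{}
Let $G=\SO(5)$, $N=3$ and $\mu=\varpi$. Then $\Omega=\{\pm\epsilon_1,\pm\epsilon_2\}$, $\varpi=\epsilon_1$ and $\dim X=6$. There are nine fixed points: the three permutations of $(\epsilon_1,\epsilon_1,-\epsilon_1)$ and the six permutations of $(\epsilon_1,\epsilon_2,-\epsilon_2)$. For each of the four positive coroots $\beta$, two of these points are $\beta$-equivalent. So $X$ has at least four equivariant walls, by Lemma~\ref{lem:slice}(3).

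Let us check that $T$ is a maximal Hamiltonian torus. The chains with $L_2=L_0$ and $L_3=z^\varpi$ form a smooth three-dimensional quadric $Q$. It is a Lagrangian component of the central fiber of $X$. A torus of symplectic automorphisms commuting with loop rotation preserves $Q$. An element of this torus acting trivially on $Q$ acts trivially on the normal bundle $T^*Q$, hence on $X$. So the torus embeds into $\operatorname{Aut}Q=\SO(5)$, in which $T$ is maximal.

Suppose that $Y$ is a dual of $X$. By (a)--(c) of \S\ref{subsec:duals} and Lemma~\ref{lem:slice}, it has the following properties.
\begin{itemize}
\item[(Y1)] $\dim\fa=\dim\fh=2$ and $|Y^A|=9$.
\item[(Y2)] A group of automorphisms of $Y$ normalizes $A$, acts trivially on $\fh$, and induces an action of $S_3$ on $Y^A$ and the reflection representation of $S_3$ on $\fa$.
\item[(Y3)] Every tangent weight at a fixed point is proportional to a root of $S_3$.
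\item[(Y4)] There are at least four K\"ahler walls.
\end{itemize}
We will show that no conical symplectic resolution satisfies these four conditions.

\subsection{}
We first determine the configuration of the fixed points. Write $\fa^*$ as the span of $x_1,x_2,x_3$ with $x_1+x_2+x_3=0$, so that the roots are the $x_i-x_j$. Each $y\in\fh$ has a unique lift $\tilde y\in H^2_A(Y)$ with $\sum_p\tilde y_p=0$. Define a linear map $\phi_p\colon\fh\to\fa^*$ by $\phi_p(y)=\tilde y_p$. By (Y2) we have $\phi_{wp}=w\phi_p$ for $w\in S_3$. Any class in $H^2_A(Y)$ has restrictions $\phi_p(y)+\ell$, for some $y\in\fh$ and $\ell\in\fa^*$.

Call $p$ and $p'$ \emph{adjacent} if the image of $\phi_p-\phi_{p'}$ is the line spanned by a root. If an invariant curve in $Y_\lambda$ joins $p$ and $p'$, then they are adjacent and $\lambda\in\ker(\phi_p-\phi_{p'})$, by \eqref{eq:gkm} and (Y3). Taking $\lambda=0$, we see that the adjacency graph is connected. By Corollary~\ref{cor:wall}, every K\"ahler wall is $\ker(\phi_p-\phi_{p'})$ for an adjacent pair.

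We claim that some $\phi_q$ is invertible. Suppose not, and let $p,p'$ be adjacent with $\phi_p,\phi_{p'}\neq0$. If their kernels were different, their images would be the same root line. Then both points would have trivial stabilizer. They would lie in one orbit, as $9<12$, and so have the same kernel after all. Thus every wall is the kernel of a nonzero $\phi_p$. This kernel is constant on the orbit of $p$, which has at least three elements. So there are at most three walls, contradicting (Y4).

We use $\phi_q$ to identify $\fh$ with $\fa^*$. The orbit of $q$ has six points, and $\phi_{wq}=w$. One of the other three points is adjacent to this orbit, so its $\phi$ is not zero. Therefore these three points form an orbit $\{t_1,t_2,t_3\}$, with
\[
\phi_{t_j}(y)=f(y)\,x_j\qquad\text{for some }0\ne f\in\fh^*.
\]

The map $\id-\phi_{t_i}$ has rank one exactly when $f(x_i)=1$. Its kernel is then $\CC x_i$ and its image is $\ker f$. By connectedness, $\ker f$ is a root line. We renumber so that $\ker f=\CC(x_1-x_2)$. Let $s_i$ be the transposition fixing $i$. The adjacent pairs are then as follows:
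\[
\begin{array}{ll}
\{t_i,t_j\}, & \text{with kernel }\ker f;\\
\{wq,\ ws_iq\}, & \text{with kernel }\CC x_i;\\
\{wq,\ t_{w(i)}\}\ \text{ if }f(x_i)=1, & \text{with kernel }\CC x_i.
\end{array}
\]
Only four lines occur, so all of them are K\"ahler walls by (Y4).

\subsection{}
We now find the fibers of $Y_\lambda\to\bar Y_\lambda$ over three of the walls.

Let $0\ne\lambda\in\ker f$. Each point $wq$ is the only fixed point of its fiber. Suppose that some fiber has exactly two fixed points. The class $\gamma_p=\phi_p(y)+\ell$ of Lemma~\ref{lem:pair} then satisfies $wy+\ell=0$ for all $w$. So $\gamma=0$, a contradiction. Hence $t_1,t_2,t_3$ are the fixed points of one fiber.

Let $\lambda=x_i$ with $i\in\{1,2\}$. Suppose that $f(x_i)\neq1$. Then some $\{wq,ws_iq\}$ is the fixed point set of a fiber, and each $t_j$ is alone in its fiber. The class of Lemma~\ref{lem:pair} vanishes at $t_1,t_2,t_3$, so $\ell=0$ and $0\neq y\in\CC(x_1-x_2)$. But then $wy$ and $ws_iy$ are linearly independent, a contradiction. Thus $f(x_i)=1$, and the fixed points of any fiber lie in one of the triples
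\[
\{wq,\ ws_iq,\ t_{w(i)}\}.
\]
For $y\notin\CC x_i$, the values of $\phi_p(y)$ on such a triple are not collinear. Indeed $y-s_iy$ and $y-f(y)x_i$ are nonzero multiples of two non-proportional roots. Suppose that a fiber contains exactly two points of a triple. The class of Lemma~\ref{lem:pair} separates these two points, so it has $y\notin\CC x_i$. It vanishes at the third point, so its three values are collinear. This is again a contradiction. Hence some triple is the fixed point set of a fiber.

We apply Proposition~\ref{prop:triangle} to these three fibers. The tangent weights are $S_3$-equivariant, so we may translate its conclusions to the triples with $w=1$. Put $r=r_{x_1-x_3}$. The side parallel to $x_1-x_3$ is $t_1t_3$ in $\{t_1,t_2,t_3\}$. It joins $s_1q$ to $t_1$ in $\{q,s_1q,t_1\}$, and it joins $q$ to $s_2q$ in $\{q,s_2q,t_2\}$. We obtain
\[
r(t_1)=r(t_2)+1,\qquad r(t_1)=r(q)+1,\qquad r(q)=r(t_2)+1 .
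\]
These equations are inconsistent. We have proved:

\begin{Theorem}\label{thm:example}
No conical symplectic resolution satisfies \textup{(Y1)--(Y4)}. In particular, the resolved slice for $G=\SO(5)$, $N=3$ and $\mu=\varpi$ has no symplectic dual in the sense of \cite[Definition~10.1]{BLPW}.
\end{Theorem}

\section{Slices}\label{sec:slices}

We return to general $G$, $N$ and $\mu\ne N\varpi$, and suppose that $(\bar Y,A)$ is a Hikita dual of $X$.

\subsection{Smoothness}

The scheme $\Spec H^*_T(X)$ is the union of sections over $\ft$, one for each point of $X^T$. By the localization theorem, its fiber over $\xi$ is $\Spec H^*(X^\xi)$. So two sections meet over $\xi$ exactly when the corresponding points lie in one connected component of $X^\xi$. For general $\xi$ the fiber is finite and reduced.

\begin{Lemma}\label{lem:smooth}
The variety $Y$ is smooth, and \eqref{eq:hikita} induces a bijection $X^T\cong Y^A$. Two points lie in one connected component of $X^\xi$ if and only if they lie in one fiber of $Y_{\kappa(\xi)}\to\bar Y_{\kappa(\xi)}$.
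\end{Lemma}

\begin{proof}
Take $\lambda=\kappa(\xi)$ with $\xi$ general. Let $\fm$ be the maximal ideal of a point $y\in\bar Y_\lambda^A$. By \eqref{eq:hikita}, $\fm/\fm^2$ has no zero weight. So the components of $\Phi-\Phi(y)$ lie in $\fm^2$. The Poisson bracket induces a skew form on $\fm/\fm^2$. If the class of $g\in\fm$ is in its kernel, then $\{g,\fm^2\}\subset\fm^2$. This class is then $A$-invariant, hence zero. So the form is nondegenerate. Its rank is at most $\dim\bar Y_\lambda$, and therefore $y$ is a smooth point. The crepant map $Y_\lambda\to\bar Y_\lambda$ is an isomorphism near $y$. Thus $Y_\lambda^A$ consists of finitely many smooth points and maps bijectively to $\bar Y^A_\lambda$.

Let $Y^{(0)}=Y$, and let $Y^{(k+1)}$ be the reduced singular locus of $Y^{(k)}$. Define $\cY^{(k)}$ in the same way. Take the largest $k$ with $Y^{(k)}\neq\emptyset$. The set $Y^{(k)}$ meets the projective central fiber of $Y$, so it contains an $A$-fixed point. By the formal product structure, $\cY^{(k)}\to\fh$ is smooth at this point. The same is then true of its $A$-fixed locus, which therefore maps onto $\fh$ by $\CC^\times$-equivariance. If $k\ge1$, we get a singular fixed point of $Y_\lambda$. So $k=0$ and $Y$ is smooth. Likewise every component of $\cY^A$ maps smoothly onto $\fh$, so $Y^A$ is finite.

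The images of the sections $\xi\mapsto p_{\kappa(\xi)}$, $p\in Y^A$, cover $(\bar\cY\times_\fh\ft)^A$. They are distinct, by the first paragraph. So they are its irreducible components, and the remaining assertions follow.
\end{proof}

\subsection{Equivalence classes}

We identify $\fa$ with $\CC^N/\CC(1,\dots,1)$ and write $x_1,\dots,x_N$ for the coordinates on $\CC^N$. Fix a coroot $\beta$ and a $\beta$-equivalence class in $X^T$. Since $\varpi$ is minuscule, the set $I=\{i\mid\langle\beta^*,\nu_i\rangle\ne0\}$ depends only on the class. A point of the class is determined by
\[
S=\{i\mid\langle\beta^*,\nu_i\rangle=-1\},
\]
and $S$ runs over all subsets of $I$ of a fixed cardinality.

Let $\xi$ be general in $\ker\beta^*$ and put $\lambda=\kappa(\xi)$. By Lemmas~\ref{lem:slice}(3) and~\ref{lem:smooth}, the class is the fixed point set of one fiber $F$ of $Y_\lambda\to\bar Y_\lambda$. Under \eqref{eq:hikita}, the function $\langle\Phi,a\rangle$ corresponds to $\sum a_iE_i$ plus an element of $\ft^*$. We apply \eqref{eq:moment} at $\kappa(\xi_0)$, where $(\beta,\xi_0)=-1$. This gives $c\in H^2_A(Y)$ with
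\begin{equation}\label{eq:cS}
c_S-c_{S'}=\sum_{i\in S}x_i-\sum_{i\in S'}x_i .
\end{equation}
So the $c_S$ are the vertices of a translate $\Delta$ of a hypersimplex. No three of them are collinear, and the edges of $\Delta$ join the pairs whose difference is a root $x_i-x_j$.

\begin{Lemma}\label{lem:face}
Assume that $N=3$ or that the dual respects walls. Suppose that the class contains three points $p_i=S_0\sqcup\{i\}$, $i=1,2,3$. Then
\[
r_{x_1-x_2}(p_1)=r_{x_1-x_2}(p_3)+1 .
\]
\end{Lemma}

\begin{proof}
If $N=3$, then $F^A=\{p_1,p_2,p_3\}$, and we apply Proposition~\ref{prop:triangle} to $Z=Y_\lambda$.

Assume that the dual respects walls. Then every tangent weight $\chi$ of $Y$ is proportional to a root. Otherwise the fixed locus of $(\ker\chi)^\circ$ has a component of positive dimension. It maps generically finitely to $\bar Y$, so $\bar Y^a$ is not a point for a general $a\in\ker\chi$, which lies on no wall. It follows from \eqref{eq:gkm} and \eqref{eq:cS} that the graph $\Gamma$ of $F$ is a connected spanning subgraph of the edge graph of $\Delta$.

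Take two edges of $\Gamma$ at a common vertex, and let $A'$ be the identity component of the common kernel of their weights. The two curves lie in a component $Z$ of $Y_\lambda^{A'}$, and in a fiber $F'\subset F$ of $Z\to\bar Z$. The values of $c$ at the fixed points of $F'$ lie in the plane spanned by the two edges. This plane contains either three vertices of $\Delta$, forming a triangle, or four, forming a square whose diagonals are not edges of $\Delta$. By Corollary~\ref{cor:cycle}, the graph of $F'$ contains a cycle. So $\Gamma$ contains the whole boundary of the triangle or square.

We deduce that $\Gamma$ contains every edge $[u,v]$ of $\Delta$. Choose a real linear function which separates the vertices and takes its largest value at $u$ and its second largest at $v$. Orient $\Gamma$ upwards. Two edges leaving a vertex can be continued upwards in $\Gamma$ to the top of their triangle or square. By Newman's lemma \cite{Ne}, the connected graph $\Gamma$ has a unique sink. This sink is $u$. So an edge leaves $v$, and it must end at $u$.

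In particular $\Gamma$ contains $[p_1,p_2]$ and $[p_1,p_3]$. For these two edges, the fiber $F'$ above has exactly the fixed points $p_1,p_2,p_3$. Proposition~\ref{prop:triangle} now gives the assertion.
\end{proof}

\subsection{The obstruction}

\begin{Lemma}\label{lem:nine}
Suppose $N\ge3$ and $v_{n-1}v_n\neq0$. Then there are orthogonal coroots $\beta_1,\beta_2$ such that $\beta_3=\beta_1+\beta_2$ is a coroot, and there are $\tau_1,\dots,\tau_N\in\Omega$, with
\[
\tau_1+\dots+\tau_N=\mu+\beta_3,\qquad\langle\beta_m^*,\tau_i\rangle=1\quad(1\le m,i\le3).
\]
\end{Lemma}

\begin{proof}
In type $B_n$ we have $\Omega=\{\pm\epsilon_j\}$ and $2v_n=N-\sum\mu_j$. Take $\beta_1=\epsilon_1-\epsilon_2$, $\beta_2=\epsilon_1+\epsilon_2$ and $\tau_1=\tau_2=\tau_3=\epsilon_1$. We need to write $\mu-\epsilon_1$ as a sum of $N-3$ elements of $\Omega$. If $\mu\ne0$, then $\mu-\epsilon_1$ has $\ell^1$-norm $N-2v_n-1$. If $\mu=0$, it has norm $1$, and $N\ge4$ is even. In both cases the norm is at most $N-3$ and has the same parity, as required.

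In type $C_n$ we have $\Omega=\{\frac12(\pm1,\dots,\pm1)\}$. Write $N\varpi-\mu=\sum k_j\epsilon_j$, so that $0\le k_1\le\dots\le k_n\le N/2$ and $v_i=k_1+\dots+k_i$. The assumption gives $k_{n-1}\ge1$. Take $\beta_1=\epsilon_{n-1}$ and $\beta_2=\epsilon_n$. Let the $\tau_i$ be the rows of an $N\times n$ matrix with entries $\pm\frac12$. In column $j\le n-2$ we put $k_j$ negative entries. In columns $j=n-1,n$ we put $k_j-1$ negative entries, outside the first three rows. This is possible because $k_j\le\lfloor N/2\rfloor\le N-2$.
\end{proof}

\begin{Theorem}\label{thm:general}
Let $G$ be adjoint of type $B_n$ or $C_n$ with $n\ge2$. Suppose that $N\ge3$ and that the support of $N\varpi-\mu$ contains the double edge.

\textup{(1)} The slice $X$ has no Hikita dual which respects walls.

\textup{(2)} If $N=3$, then $X$ has no Hikita dual at all.
\end{Theorem}

\begin{proof}
Suppose that such a dual exists. For $1\le i,j\le3$, let $p_{ij}\in X^T=Y^A$ be obtained from the sequence $(\tau_1,\dots,\tau_N)$ of Lemma~\ref{lem:nine} by subtracting $\beta_1$ from the $i$-th entry and $\beta_2$ from the $j$-th entry. The triples
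\[
(p_{11},p_{12},p_{13}),\qquad(p_{13},p_{23},p_{33}),\qquad(p_{11},p_{22},p_{33})
\]
are as in Lemma~\ref{lem:face}, for the coroots $\beta_2$, $\beta_1$ and $\beta_3$ respectively. With $r=r_{x_1-x_2}$ we get
\[
r(p_{11})=r(p_{13})+1,\qquad r(p_{13})=r(p_{33})+1,\qquad r(p_{11})=r(p_{33})+1,
\]
a contradiction.
\end{proof}

\begin{Remark}
By \cite[Theorem~4.1]{NW}, $\bar X$ is the Coulomb branch of the quiver gauge theory with symmetrizers which has dimension vector $(v_i)$ and an $N$-dimensional framing at the vertex of $\varpi$. So these theories have no Higgs branch among conical symplectic singularities, if a Higgs branch is required to satisfy \eqref{eq:hikita} and to respect walls.
\end{Remark}

\begin{Remark}
The hypotheses on $N$ and $\mu$ are needed. If $v_{n-1}v_n=0$, then $X$ is a slice of type $A$, whose dual is a quiver variety. If $N\le2$, then $X$ is the cotangent bundle of a point, a projective line, an odd-dimensional quadric or a Lagrangian Grassmannian. The Hikita isomorphism then holds with a Slodowy slice; see \cite{Hi,HKM}.
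\end{Remark}

\begin{Remark}
For a quiver variety of type $ADE$ with minuscule framing, $r_{x_1-x_2}$ equals a constant minus $(\nu_1,\nu_2)$. The drop in Lemma~\ref{lem:face} is then $(\beta,\beta)/2$. Proposition~\ref{prop:triangle} says that this drop is always $1$, which leaves no room for coroots of two lengths.
\end{Remark}

\appendix
\section{The cube of an exceptional divisor}\label{sec:cube}

We keep the notation of Lemma~\ref{lem:class}, with $k=1$. Chow groups are $A$-equivariant and have rational coefficients.

\begin{Lemma}\label{lem:cube}
We have $\pi_*(\gamma^2\cap[D])=0$.
\end{Lemma}

\begin{proof}
The class comes from the Chow group of $B$ in dimension $2d-3$. As $\dim\Sigma\le2d-4$, we may remove $\Sigma$, which we take to be $A$-stable. Then $B$ is a smooth symplectic variety with an invariant form. Locally over $B$, the divisor $D$ is the product of the base with a union of exceptional curves of a Du Val singularity. Since $D$ is irreducible, these curves form one orbit of a group of automorphisms of the Dynkin diagram. So each of them meets at most one other.

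Let $\widetilde D\to D$ be the normalization. The map $\widetilde D\to B$ factors as a smooth $\PP^1$-fibration $q\colon\widetilde D\to\widetilde B$ followed by a finite \'etale map. Let $K$ be the relative canonical class of $q$. The canonical bundles of $Z$ and $\widetilde B$ are equivariantly trivial. By adjunction, $K$ is the class of the normal bundle of the immersion $\widetilde D\to Z$. Hence $\gamma$ pulls back to $K+[\Theta]$, where $\Theta$ is the preimage of the double locus of $D$. It is either empty or a section of $q$.

We have $q_*(K^2)=0$, by the Grothendieck--Riemann--Roch theorem applied to $Rq_*\cO=\cO$. This finishes the proof if $\Theta$ is empty. Otherwise $[\Theta]|_\Theta=-K|_\Theta$, so
\[
q_*\bigl((K+[\Theta])^2\bigr)=K|_\Theta
\]
under the identification $\Theta\cong\widetilde B$. Exchanging the two branches of $D$ gives an equivariant involution of $\Theta$ over $B$. By \eqref{eq:pairing}, the invariant form $\omega$ makes the tangent lines of the two curves dual to each other. So the involution changes the sign of $K|_\Theta$, and the pushforward of this class to $B$ is zero.
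\end{proof}

\begin{thebibliography}{KTWWY}

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. \textbf{23} (2019), 75--166.

\bibitem[BLPW]{BLPW} T.~Braden, A.~Licata, N.~Proudfoot and B.~Webster, \emph{Quantizations of conical symplectic resolutions II: category $\mathcal O$ and symplectic duality}, Ast\'erisque \textbf{384} (2016), 75--179.

\bibitem[BPW]{BPW} T.~Braden, N.~Proudfoot and B.~Webster, \emph{Quantizations of conical symplectic resolutions I: local and global structure}, Ast\'erisque \textbf{384} (2016), 1--73.

\bibitem[dCM]{dCM} M.~de Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 759--772.

\bibitem[Da]{Da} I.~Danilenko, \emph{Stable envelopes for slices of the affine Grassmannian}, arXiv:2210.09967.

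\bibitem[EG]{EG} D.~Edidin and W.~Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998), 619--636.

\bibitem[HL]{HL} A.~Hanany and D.~Liu, \emph{A tale of two orbits: non-simply laced mirror}, arXiv:2605.14695.

\bibitem[Hi]{Hi} T.~Hikita, \emph{An algebro-geometric realization of the cohomology ring of Hilbert scheme of points in the affine plane}, Int. Math. Res. Not. (2017), 2538--2561.

\bibitem[HKM]{HKM} D.~K.~Hoang, V.~Krylov and D.~Matvieievskyi, \emph{Around Hikita--Nakajima conjecture for nilpotent orbits and parabolic Slodowy varieties}, arXiv:2410.20512.

\bibitem[Kal]{Kal} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem[Kam]{Kam} J.~Kamnitzer, \emph{Symplectic resolutions, symplectic duality, and Coulomb branches}, Bull. Lond. Math. Soc. \textbf{54} (2022), 1515--1551.

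\bibitem[KMP]{KMP} J.~Kamnitzer, M.~McBreen and N.~Proudfoot, \emph{The quantum Hikita conjecture}, Adv. Math. \textbf{390} (2021), 107947.

\bibitem[KTWWY]{KTWWY} J.~Kamnitzer, P.~Tingley, B.~Webster, A.~Weekes and O.~Yacobi, \emph{Highest weights for truncated shifted Yangians and product monomial crystals}, J. Comb. Algebra \textbf{3} (2019), 237--303.

\bibitem[KWWY]{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory \textbf{8} (2014), 857--893.

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lo]{Lo} I.~Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. \textbf{28} (2022), Paper No.~30.

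\bibitem[NW]{NW} H.~Nakajima and A.~Weekes, \emph{Coulomb branches of quiver gauge theories with symmetrizers}, J. Eur. Math. Soc. \textbf{25} (2023), 203--230.

\bibitem[Na01]{Na01} Y.~Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. \textbf{319} (2001), 597--623.

\bibitem[Na08]{Na08} Y.~Namikawa, \emph{Flops and Poisson deformations of symplectic varieties}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 259--314.

\bibitem[Na10]{Na10} Y.~Namikawa, \emph{Poisson deformations of affine symplectic varieties, II}, Kyoto J. Math. \textbf{50} (2010), 727--752.

\bibitem[Na11]{Na11} Y.~Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. \textbf{156} (2011), 51--85.

\bibitem[Na15]{Na15} Y.~Namikawa, \emph{Poisson deformations and birational geometry}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 339--359.

\bibitem[Ne]{Ne} M.~H.~A.~Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. \textbf{43} (1942), 223--243.

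\bibitem[Ran]{Ran} Z.~Ran, \emph{Hodge theory and deformations of maps}, Compositio Math. \textbf{97} (1995), 309--328.

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, \emph{The non symmetric Hikita conjecture}, arXiv:2611.27331.

\bibitem[Wi]{Wi} J.~Wierzba, \emph{Contractions of symplectic varieties}, J. Algebraic Geom. \textbf{12} (2003), 507--534.

\end{thebibliography}

\end{document}
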